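# The Neutron Transport Equation from Billiard Dynamics: Perron–Frobenius Asymptotics for All Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading eigenvalue $\lambda_*$ of the neutron transport equation (NTE) is used to decide whether a chain reaction grows or dies out. The equation treats successive collisions as independent, although neutrons move among nuclei that stay where they are. We consider a typical frozen configuration of order $\varepsilon^{-2}$ spherical nuclei of radius $\varepsilon$ in a convex body in $\mathbb R^3$, with deterministic specular scattering, capture and fission. We prove that this system has an exponential growth rate $\lambda_\varepsilon$ and that $\lambda_\varepsilon\to\lambda_*$. Moreover, its normalised expectation semigroup converges weakly to that of the NTE, uniformly over all $t\ge0$. Thus the Boltzmann–Grad limit commutes with the long-time limit, and the sign of $\lambda_*$ determines the fate of the microscopic chain reaction. Without fission, the result identifies the escape rate of the dilute open Lorentz gas. The main difficulty is to control grazing collisions on an event whose probability is exponentially small in time.

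## 1. Introduction

The neutron transport equation governs the mean flux of neutrons in a fissile body. We take the body to be a bounded, open, convex set $D\subset\mathbb R^3$, and choose units in which neutrons have speed one and $\operatorname{diam}D<1$. Velocities lie in $V=\mathbb S^2$, which carries the uniform probability measure $d\upsilon$. The one-speed NTE, in backward form, is

$$
\frac{\partial}{\partial t}\psi_t(r,\upsilon)=\upsilon\cdot\nabla\psi_t(r,\upsilon)-\sigma(r)\psi_t(r,\upsilon)+\alpha(r)\int_V\psi_t(r,\upsilon')\,d\upsilon', \tag{1.1}
$$

with $\psi_0=g$ and $\psi_t=0$ at outgoing boundary configurations. Here $\sigma=\sigma_{\mathtt s}+\sigma_{\mathtt f}$ and $\alpha=\sigma_{\mathtt s}+m\sigma_{\mathtt f}$, where $\sigma_{\mathtt s}$ is the scattering rate, $\sigma_{\mathtt f}$ is the rate of fission (including capture), and $m$ is the mean fission yield. We assume the following throughout.

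**(H1): The functions $\sigma_{\mathtt s},\sigma_{\mathtt f},m$ are non-negative, bounded and continuous almost everywhere.**

**(H2): We have $\inf_D\alpha>0$.**

Write $\psi_t[g]$ for the solution and $\langle\cdot,\cdot\rangle$ for the inner product of $L_2(D\times V)$. We use the classical Perron–Frobenius theorem for this equation [16, 20]. There are $\lambda_*\in\mathbb R$ and a positive eigenfunction $\varphi$ such that, with $\tilde\varphi(r,\upsilon)=\varphi(r,-\upsilon)$ and $\langle\tilde\varphi,\varphi\rangle=1$,

$$
\lim_{t\to\infty}\ \sup_{\|g\|_2\le1}\big\|e^{-\lambda_*t}\psi_t[g]-\langle\tilde\varphi,g\rangle\varphi\big\|_2=0. \tag{1.2}
$$

Our starting point is the work of Horton, Kyprianou and Villemonais [15]. For velocities in an annulus, they proved a uniform version of (1.2) and showed that the associated Markov branching process survives with positive probability exactly when $\lambda_*>0$. Finer limit theorems followed in [13, 14]. In that model, collisions occur at prescribed rates, so the medium is in effect resampled after every flight. We ask whether $\lambda_*$, $\varphi$ and $\tilde\varphi$ still describe the system when the nuclei are fixed and scattering is mechanical. Over long times a neutron then returns to the same nuclei arbitrarily often.

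Without fission, this system is the Lorentz gas. Its convergence to (1.1) on bounded time intervals is due to Gallavotti [11] and Spohn [21] and, for a fixed typical planar configuration, to Boldrighini, Bunimovich and Sinai [3]. Longer times were reached in [1, 18, 19, 22], up to almost $\varepsilon^{-2}$ after averaging over the configuration. These comparisons have additive errors. They do not identify $\lambda_*$, because the probability of remaining in $D$ falls below any given power of $\varepsilon$ after a time of order $\log(1/\varepsilon)$.

In the physics literature, the agreement of microscopic and macroscopic escape rates is the premise of the formalism of Gaspard and Nicolis [12]. For the dilute random Lorentz gas, van Beijeren, Latz and Dorfman [2] argue heuristically that the trajectories which never escape from a typical configuration are described by the Boltzmann equation. Rigorous results for open dispersing billiards cover obstacles satisfying a no-eclipse condition [17], planar tables with small holes [10], and planar scatterers in a box that is opened intermittently [9]. In our setting a positive fraction of all lines of sight is eclipsed, and the number of obstacles diverges. In dimension three, even exponential mixing for one fixed closed table has only recently been proved without a complexity hypothesis [7].

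We make two contributions. We show that the Boltzmann–Grad limit holds in a relative sense for all time, which gives Perron–Frobenius asymptotics for the mechanical system. We then deduce that $\lambda_*$ determines its escape rate and its criticality.

## 2. The physical process

Fix $\beta\in(2/3,1)$ and put $a=\varepsilon^\beta$. Let $\Pi$ be a Poisson process on $D$ with intensity $\sigma(r)\,dr/(\pi\varepsilon^2)$. Let $\omega$ consist of the points of $\Pi$ that are at distance at least $a$ from $\partial D$ and from all other points of $\Pi$. The *nuclei* are the closed balls $B_x$ of radius $\varepsilon$ centred at $x\in\omega$.

The length $a$ plays the role of an atomic diameter. It is much larger than a nucleus and much smaller than the typical spacing $\varepsilon^{2/3}$, so only a vanishing fraction of $\Pi$ is deleted.

A neutron moves in a straight line until one of the following occurs.

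1. It leaves $D$ and is killed.
2. It hits $B_x$ and, with probability $\sigma_{\mathtt s}(x)/\sigma(x)$, is reflected specularly.
3. It hits $B_x$ and, with the remaining probability, enters it. It travels to a point chosen from the arcsine law on its chord through $B_x$. There it is replaced by a random number of neutrons with mean $m(x)$. These have independent uniform directions and leave $B_x$ unimpeded.

Nuclei are not consumed. The arcsine law is a convention that makes the mean behaviour invariant under time reversal. Our last assumption is the following.

**(H3): A fission releases at most $n_{\mathtt{max}}$ neutrons.**

Let $X_t$ be the point measure of the positions and velocities of the neutrons at time $t$. For fixed $\omega$, put

$$
\psi^\varepsilon_t[g](r,\upsilon)=\mathbb E^\omega_{(r,\upsilon)}\Big[\int g\,dX_t\Big],
$$

with the value zero if $r$ lies in a nucleus. There is no averaging over $\omega$ in this definition. Convergence in probability will always refer to the law of $\omega$ as $\varepsilon\to0$.

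**Remark 2.1.** Some separation of the nuclei is needed. The process $\Pi$ contains of order $1/\varepsilon$ pairs at distance between $2\varepsilon$ and $3\varepsilon$. If the fission yield is large, such a pair is supercritical on its own, however small $D$ is.

## 3. Perron–Frobenius asymptotics

**Theorem 3.1.** *Assume (H1)–(H3). There are random variables $\lambda_\varepsilon=\lambda_\varepsilon(\omega)$ such that $\lambda_\varepsilon\to\lambda_*$ in probability and, for all continuous $f,g$ on $\bar D\times V$,*

$$
\sup_{t\ge0}\Big|e^{-\lambda_\varepsilon t}\langle f,\psi^\varepsilon_t[g]\rangle-e^{-\lambda_*t}\langle f,\psi_t[g]\rangle\Big|\longrightarrow0\quad\text{in probability.} \tag{3.1}
$$

Together with (1.2), this gives

$$
\langle f,\psi^\varepsilon_t[g]\rangle=e^{\lambda_\varepsilon t}\big(\langle f,\varphi\rangle\langle\tilde\varphi,g\rangle+o(1)\big)
$$

as $t\to\infty$ and $\varepsilon\to0$, with no relation required between $t$ and $\varepsilon$. In particular, for non-zero $f,g\ge0$, the limit of $t^{-1}\log\langle f,\psi^\varepsilon_t[g]\rangle$ exists and equals $\lambda_\varepsilon$ with probability tending to one. Each semigroup in (3.1) must be normalised by its own exponent, since any difference between the exponents eventually dominates.

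## 4. Escape rate and criticality

Let $f$ be a continuous probability density on $\bar D\times V$. Write $\mathbb P^\omega_f$ for the law of the process started from one neutron with density $f$, conditioned to lie outside the nuclei. Let $\zeta$ be the extinction time.

If $\sigma_{\mathtt f}=0$, the motion $(R_t,\Upsilon_t)$ is a deterministic billiard and $\zeta$ is its exit time from $D$. Since $e^{-\lambda_*t}\langle f,\psi_t[1]\rangle$ is bounded away from zero, Theorem 3.1 has the following immediate consequence.

**Corollary 4.1.** *Suppose that $\sigma_{\mathtt f}=0$. With probability tending to one, the escape rate $-\lim_{t\to\infty}t^{-1}\log\mathbb P^\omega_f(\zeta>t)$ exists. It converges in probability to $-\lambda_*$. Moreover, for continuous $g$,*

$$
\sup_{t\ge0}\Big|\mathbb E^\omega_f\big[g(R_t,\Upsilon_t)\mid\zeta>t\big]-\frac{\langle f,\psi_t[g]\rangle}{\langle f,\psi_t[1]\rangle}\Big|\longrightarrow0\quad\text{in probability.}
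$$

With fission, we obtain a mechanical counterpart of the extinction criterion in [15].

**Theorem 4.2.** *There is $c>0$ such that, with probability tending to one:*

*(i) if $\lambda_\varepsilon<0$, then $\mathbb P^\omega_f(\zeta<\infty)=1$;*

*(ii) if $\lambda_\varepsilon>0$, then $\mathbb P^\omega_f(\zeta=\infty)\ge c\lambda_\varepsilon$.*

*Hence, for typical $\omega$, the chain reaction dies out if $\lambda_*<0$ and survives with probability bounded away from zero if $\lambda_*>0$.*

## 5. Words and many-to-one methodology

We now express $\psi^\varepsilon_t$ as a sum over itineraries. From here on $\varepsilon$ is small, $\gamma=\varepsilon/a$, and $C,c$ denote positive deterministic constants. The symbol $o(1)$ denotes a quantity that tends to zero in probability, *uniformly in $t$* and in the itineraries concerned.

A *site* is a pair $s=(x,o)$, with *centre* $x$ and *mark* $o$, of one of three kinds:

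- an *elastic* site has $x\in\omega$ and $o=*$;
- a *nuclear* site has $x\in\omega$ and $o\in\mathbb R^3$ with $|o|<1$;
- an *external* site has $x\in D$ outside the nuclei and $o=0$.

Sites of the last two kinds are *pinned*, and their *pin* is $x+\varepsilon o$. Let $\rho(do)=\pi^{-2}(1-|o|^2)^{-1/2}do$, a probability measure on the unit ball. Define

$$
\nu=\pi\varepsilon^2\sum_{x\in\omega}\delta_x\otimes\Big(\frac{\sigma_{\mathtt s}}{\sigma}(x)\,\delta_*+\frac{m\sigma_{\mathtt f}}{\sigma}(x)\,\rho\Big),\qquad
\mu=\mathrm{Leb}+\pi\varepsilon^2\sum_{x\in\omega}\delta_x\otimes\rho,
$$

where $\mathrm{Leb}$ is Lebesgue measure on the external sites.

A *string* is a sequence $\mathbf s=(s_0,\dots,s_n)$ of sites with distinct consecutive centres. Its *span* is $\sum_i|x_i-x_{i-1}|$. It is *proper* if each of these steps is at least $a$. A *word* is a string with $n\ge1$, pinned ends and no external interior site. An integral $\int d\mathbf s$ over words includes a sum over $n$, and uses $\mu$ at the ends and $\nu$ in the interior.

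Consider a polygon $q_0,\dots,q_n$ whose $i$th *flight* $[q_{i-1},q_i]$ has length $\ell_i$ and direction $u_i$. It is a *path* of $\mathbf s$ if $q_i$ is the pin at each pinned site and if, at each elastic site,

$$
q_i=x_i+\varepsilon\mathbf n_i,\qquad|\mathbf n_i|=1,\qquad u_{i+1}-u_i=\kappa_i\mathbf n_i,\qquad\kappa_i>0. \tag{5.1}
$$

This is the law of reflection. Flight $i$ is *free* if it meets no nucleus other than those of $s_{i-1}$ and $s_i$.

Let $|\mathbf s|$ be the least length of a polygon that passes through the pins and has $q_i\in B_{x_i}$ at the elastic sites. Since (5.1) implies optimality in this convex problem, every path has length $|\mathbf s|$.

For two paths, with differences denoted by $\Delta$, direct expansion gives

$$
(\Delta q_i-\Delta q_{i-1})\cdot\Delta u_i=\frac{\ell_i+\ell_i'}2|\Delta u_i|^2,\qquad
\Delta q_i\cdot(\Delta u_{i+1}-\Delta u_i)=\frac{\kappa_i+\kappa_i'}{2\varepsilon}|\Delta q_i|^2. \tag{5.2}
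$$

The second identity holds at an elastic site with a common centre. These are finite versions of the usual monotonicity of $\delta q\cdot\delta u$ in dispersing billiards. Summing them shows that a word has at most one path.

Let $P_u$ be the orthogonal projection onto $u^\perp$. To a path we associate a positive semi-definite, block tridiagonal matrix $M$, indexed by the elastic sites, through

$$
\xi\cdot M\xi=\sum_{i=1}^n\ell_i^{-1}\big|P_{u_i}(\hat\xi_i-\hat\xi_{i-1})\big|^2 .
$$

Here $\xi_i\in\mathbb R^3$ and $\hat\xi_i=(\varepsilon/\kappa_i)^{1/2}P_{\mathbf n_i}\xi_i$ at elastic sites, while $\hat\xi_i=0$ at pinned sites. If $\mathbf s$ has a path whose flights are all free, its *weight* is

$$
w(\mathbf s)=\frac1{\det(I+M)}\prod_{i=1}^n\frac1{4\pi\ell_i^2}. \tag{5.3}
$$

Otherwise $w(\mathbf s)=0$. The weight is invariant under reversal of the word.

**Lemma 5.1 (Many-to-one formula).** *Let $h\in C_c(\mathbb R)$. If neutrons inside nuclei are not counted, then*

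$$
\int_0^\infty h(t)\langle f,\psi^\varepsilon_t[g]\rangle\,dt=\int f(q_0,u_1)\,g(q_n,u_n)\,h(|\mathbf s|)\,w(\mathbf s)\,d\mathbf s,
$$

*where both ends of $\mathbf s$ are external. A nuclear first site corresponds to isotropic emission from its pin. Integration over nuclear last sites counts collisions, each recorded with a delay of at most $2\varepsilon$.*

*Proof.* Suppose first that all interior sites are elastic. The calculation is a case of Hill's formula; see [4]. In orthonormal coordinates on the spheres, the Hessian $H$ of the length with respect to the interior vertices satisfies

$$
\det H=\det(I+M)\prod_{0<i<n}(\kappa_i/\varepsilon)^2 .
$$

Let $q_0$ and $q_n$ vary orthogonally to $u_1$ and $u_n$. The mixed second derivative of $\ell_i$ has determinant of modulus $\ell_i^{-2}$, multiplied by $\kappa/2$ for each elastic end of the flight. Eliminate the interior variables from the block tridiagonal system. The solid angle of $u_1$ per unit transverse area at $q_n$ is then the product of these determinants divided by $\det H$.

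By uniqueness of paths, the map from initial direction and elapsed time to $q_n$ is injective on each itinerary. Hence

$$
du_1\,dt=(\pi\varepsilon^2)^{n-1}w(\mathbf s)\,dq_n .
$$

On any chord of $B_x$, the arcsine law has density $\pi^{-1}(\varepsilon^2-|q-x|^2)^{-1/2}$. Multiplying this by $dq$ gives $\pi\varepsilon^2\rho(do)$. The lemma follows by splitting each line of descent at its fissions and inserting the scattering probabilities and mean yields. $\square$

A *prefix* is a proper string $(s_0,\dots,s_i)$, $i\ge0$, with $s_0$ pinned and no later external site. Prefixes are integrated against $\mu\otimes\nu^{\otimes i}$ and summed over $i$. For $p\in B_{x_i}$, let $w_p$ be the weight obtained by pinning the last site at $p$ and *not requiring the last flight to be free*. Put

$$
w^+=\sup_p w_p,\qquad w^-=\inf_p w_p .
$$

Let $L=L_i$ be the least length when the last site is pinned at $x_i$. For $i=0$, set $w^\pm=1$ and $L_0=0$. The least length is 1-Lipschitz in the last pin. Hence $L_i-L_{i-1}$ is within $2\varepsilon$ of $|x_i-x_{i-1}|$, and lies in $(0,1)$. For a given number of sites and nuclei, all the geometric conditions we use are semi-algebraic, which ensures measurability.

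Let $G(x,y)=|x-y|^{-2}\mathbf 1_{\{|x-y|\ge a/2\}}$, and let $G(\mathbf s)$ be the product of $G$ over the steps of $\mathbf s$. Pinning an elastic vertex at its actual position replaces $M$ by a principal submatrix. This cannot increase $\det(I+M)$, and it decouples the two sides. Therefore, for proper words and prefixes and $i<i'$,

$$
\begin{aligned}
w(\mathbf s)&\le w^+(s_0,\dots,s_i)\,G(s_i,\dots,s_{i'})\,w^+(s_n,\dots,s_{i'}),\\
w^+(s_0,\dots,s_{i'})&\le w^+(s_0,\dots,s_i)\,G(s_i,\dots,s_{i'}).
\end{aligned} \tag{5.4}
$$

Fix $K>0$ with $e^{K+\lambda_*}\ge8$. Integrating over prefixes, define

$$
Y(t)=\int w^+\mathbf 1_{\{t\le L<t+1\}},\qquad E(t)=\int w^+e^{K(L-t)}\mathbf 1_{\{L<t+1\}} .
$$

We measure all errors against $E(t)$, and show only at the end that it is comparable to the mean population. A *$t$-prefix* is a prefix $(s_0,\dots,s_J)$ for which $j=J-3$ is the first index with $L_j\ge t$. Thus $t\le L_J<t+4$.

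**Theorem 5.2.** *Uniformly in $t\ge0$,*

$$
\int_{t\text{-prefixes}}(w^+-w^-)=o(1)\,E(t).
$$

In other words, at any time, almost all the weight is carried by histories that do not depend on how they are continued. This statement takes the place of the growth lemmas of billiard theory [8]. We prove it next, and then derive Theorems 3.1 and 4.2.

## 6. Proof of Theorem 5.2

Let $\mathcal G$ be the event that every ball of radius $r\ge\varepsilon$ contains at most $C(r^3\varepsilon^{-2}+\log(1/\varepsilon))$ points of $\Pi$. Poisson tail bounds, applied over a grid of centres and dyadic radii, show that $\mathbb P(\mathcal G)\to1$. We work on $\mathcal G$ from now on. Summation over dyadic shells gives

$$
\sup_x\int_{|x-y|\le r}G(x,y)\,d(\mu+\nu)\le Cr+C\gamma^2\log(1/\varepsilon). \tag{6.1}
$$

Consequently there is a constant $\Lambda$ such that

$$
\sup_x\int G(x,y)e^{-\Lambda|x-y|}\,d(\mu+\nu)\le\tfrac12. \tag{6.2}
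$$

We choose $\Lambda$ so that (6.2) remains true when $\omega$ is replaced by $\Pi$ together with one arbitrary extra point, and the coefficients in $\nu$ are replaced by their upper bounds.

**Lemma 6.1.** *Fix $T$ and consider strings of span at most $T$. Fix either the first site, or both end sites; in the latter case require span at least one. Integrate the remaining sites against $\mu+\nu$ with weight $G(\mathbf s)$. The following hold uniformly in the fixed sites.*

*(i) The total mass is at most $C_T$.*

*(ii) The strings with more than $R$ steps, or with a step shorter than $1/R$, have mass at most $c_R+o(1)$, where $c_R\to0$ as $R\to\infty$.*

*(iii) Let $\Theta\ge0$ be a bounded function of $\omega$ and the integrated sites. If its unweighted integral is $o(1)$ for each fixed number of sites, then its total weighted integral is $o(1)$. The same holds for a function of two such strings.*

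*Proof.* With one fixed site, (6.2) bounds the mass of the strings with $n$ steps by $e^{\Lambda T}2^{-n}$. By (6.1), requiring a specified step to be shorter than $1/R$ gains a factor $C/R+o(1)$.

With two fixed sites, some step has length at least $1/n$. Bounding its factor by $n^2$ leaves two strings with one fixed site each. The same estimates therefore hold with an extra factor $2n^3$.

Summing over $n$ proves (i) and (ii). Outside the set in (ii), $G(\mathbf s)$ is bounded, which gives (iii). $\square$

Since the increments of $L$ are less than one, (5.4) and Lemma 6.1 give $Y(t+1)\le CY(t)$. Together with the definitions, this yields

$$
cE(t)\le E(t')\le CE(t)\ \text{ if }|t-t'|\le1,\quad E(0)\le C,\quad E(t)\ge ce^{-Kt},\quad\int_{t\text{-prefixes}}w^+\le CE(t). \tag{6.3}
$$

We next describe typical strings of bounded span. Let $\bar u_i$ be the direction from $x_{i-1}$ to $x_i$. At a pinned site let $\bar q_i$ be the pin. At an interior elastic site let

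$$
\bar q_i=x_i+\varepsilon\frac{\bar u_{i+1}-\bar u_i}{|\bar u_{i+1}-\bar u_i|}.
$$

Whenever both endpoints are defined, let $\chi_i$ be the indicator that $[\bar q_{i-1},\bar q_i]$ meets no nucleus other than those of $s_{i-1}$ and $s_i$. A string is *regular* if:

- it has at most $\log(1/\varepsilon)$ sites;
- all $|x_i-x_{i-1}|$ and $|\bar u_{i+1}-\bar u_i|$ are at least $\varepsilon^{1/10}$;
- no point of $\omega\setminus\{x_{i-1},x_i\}$ has distance from $[\bar q_{i-1},\bar q_i]$ within $\varepsilon^{11/10}$ of $\varepsilon$.

For a fixed number of sites, the Mecke formula shows that the expected unweighted measure of the irregular tuples tends to zero. They are therefore negligible in the sense of Lemma 6.1(iii).

Along a path through a regular string, $u_i=\bar u_i+O(\varepsilon^{9/10})$. Hence (5.1) gives $q_i=\bar q_i+O(\varepsilon^{9/5})$. Wherever the relevant points $\bar q_i$ are defined, it follows that

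$$
\kappa_i\ge\tfrac12\varepsilon^{1/10},\qquad\text{flight } i\text{ is free}\iff\chi_i=1,\qquad\text{the blocks of }M\text{ are }O(\varepsilon^{4/5}). \tag{6.4}
$$

A very long trajectory cannot be expected to be regular throughout, and the next lemma requires no regularity. We call an end of a string *loose* if its mark is disregarded and it may be pinned anywhere in its nucleus. Put

$$
\vartheta=\gamma^{1/20},\qquad\delta_k=\vartheta^{k/10}.
$$

**Lemma 6.2.** *Let $P$ be a path of a proper string whose ends are pinned or loose. Move all sites at a nucleus $z$, called $z$-sites, to a point $z'$ with $\eta=|z-z'|\le\varepsilon$. Suppose that the new string is proper and has a path $P'$, possibly with different pins at the loose ends. Let $q\in P$ be at distance at least $0.9k$ along $P$ from each loose end, where $k\ge40$.*

*(i) If no site is moved and $q=q_i$ is elastic, then $\kappa_i|\Delta q_i|^2\le\vartheta^{2k}$.*

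*(ii) Suppose that $|q-z|\le2\varepsilon$, and that $q$ is either an elastic $z$-vertex or a point of a flight neither of whose ends is a $z$-site. Then there are sites $b<b'$ on either side of $q$, which are not $z$-sites, such that*

$$
|\Delta q_b|,\ |\Delta q_{b'}|\le\vartheta^k+\eta/10 .
$$

*The part of $P$ between them has length at most $8$. Apart from $q$, every vertex strictly between them is elastic and is not at a $z$-site.*

*Proof.* In case (i), take $\eta=0$ and regard no site as a $z$-site. Give load $0$ to each $z$-site, load $1$ to every other pinned site, and load $\kappa_i$ to every other elastic site. Moving away from $q$ in each direction, cut the interior sites into consecutive blocks, closing a block as soon as its load reaches one. An incomplete block may remain at each end.

Suppose that a portion of $P$ has only elastic interior vertices, with $\sum\kappa_i<1$. All its directions then have inner product greater than $1/2$ with the first one. Hence the distance between its ends is at least half its length. Such a portion has length less than $2$. If it contains a whole flight, it cannot both start and end within $2\varepsilon$ of $z$.

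It follows that each block, complete or not, contains at most one $z$-site and accounts for length less than $4$. There are thus at least $k/5$ complete blocks between $q$ and a loose end. In case (ii), it also follows that the first block on each side contains no $z$-site, and that if this block is incomplete, the end of the string on that side is not a $z$-site.

In each complete block, choose as *anchor* a site of positive load that minimises $|\Delta q_i|$. Regard the two ends of the string as anchors too. List the anchors in order, and let $y_j$ be the value of $|\Delta q|$ at the $j$th. Always $y_j\le3\varepsilon$, and $y_j\le\eta$ at a pinned end.

Let the $j$th anchor belong to a complete block. Sum the right-hand sides of (5.2) over the flights and unmoved elastic sites between anchors $j-1$ and $j+1$, and call the result $\mathcal E$. At most four $z$-sites lie in this range. At each of them,

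$$
\Delta q_i\cdot(\Delta u_{i+1}-\Delta u_i)\ge-\eta\big(|\Delta u_i|+|\Delta u_{i+1}|\big).
$$

Telescoping, and using $\ell_i,\ell_i'\ge a/2$, gives

$$
\mathcal E\le(y_{j-1}+y_{j+1}+8\eta)\max|\Delta u_i|\le(y_{j-1}+y_{j+1}+8\eta)\sqrt{2\mathcal E/a}. \tag{6.5}
$$

If the block contains an unmoved pinned site, then $y_j=0$. Otherwise its unmoved elastic sites have $\sum\kappa_i\ge1$, so $y_j^2\le2\varepsilon\mathcal E$. In both cases,

$$
y_j\le2\sqrt\gamma\,(y_{j-1}+y_{j+1}+8\eta).
$$

On iterating, the two anchors nearest to $q$ satisfy

$$
y\le(4\sqrt\gamma)^{k/5-1}+40\sqrt\gamma\,\eta\le\vartheta^k+\eta/10 .
$$

Take these as $b$ and $b'$. An unmoved pinned site closes its block, so (ii) follows. For (i), apply (6.5) between $b$ and $b'$ to get $\kappa_i|\Delta q_i|^2\le16\gamma\vartheta^{2k}$. $\square$

Consider a proper string of span at most $3k$, whose last site is loose and whose first site is loose or pinned. Call it *$k$-singular* if it has a path with free flights containing a point $q$, at distance at least $0.9k$ along the path from each loose end, such that for some $z\in\omega$ either

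- (a) $q$ is an elastic vertex on $B_z$ with $\kappa<\delta_k$, or
- (b) $q$ lies on a flight neither of whose ends is a $z$-site, and $|q-z|<\varepsilon+\delta_k$.

**Lemma 6.3.** *If $k_0=k_0(\beta)$ is large enough, then, with probability tending to one, for every integer $k\ge k_0$,*

$$
\sum_n\int_{k\text{-singular}}G(\mathbf s)\,d(\mu\otimes\nu^{\otimes n})\le\varepsilon^2\delta_k^{1/2}.
$$

*Proof.* The idea is that moving $z$ destroys the near tangency, even if the path visits $z$ many other times. Take $k_0\ge40$ so large that $\delta_{k_0}\le\varepsilon$.

Fix the marks, the centres other than $z$, and the indices at which $z$ occurs. Fix also the type of the first site, the alternative (a) or (b), and the index of the vertex or flight containing $q$. Let $S$ be the set of positions $z$ for which the definition holds, with freeness required only with respect to $B_z$. We claim that every cube $Q$ of side $\varepsilon^2$ satisfies

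$$
\mathrm{Leb}(S\cap Q)\le C\delta_k\varepsilon^4. \tag{6.6}
$$

Let $z,z'\in S\cap Q$ have corresponding paths $P,P'$, and put $\eta=|z-z'|$. Take $b,b'$ from Lemma 6.2(ii). We use the gluing construction of Burago, Ferleger and Kononenko [6]. Take one copy of $\mathbb R^3$ for each flight between $b$ and $b'$; in case (a), the two flights at $q$ share a copy. Glue consecutive copies along the nucleus at which the reflection occurs.

Gluing CAT(0) spaces along complete convex subsets gives a CAT(0) space. In such a space, local geodesics are geodesics and the distance between two geodesics is convex [5, II.11.1, II.1.4, II.2.2].

In case (b), both portions of path lift to geodesics in this space. In case (a), each lifts to two geodesics meeting at an angle at least $\pi-2\delta_k$. By triangle comparison, such a curve is within Hausdorff distance $C\delta_k$ of the geodesic joining its ends. In either case, convexity shows that $q$ is within $\eta/10+C\delta_k$ of the portion of $P'$ between $b$ and $b'$. That portion avoids the interior of $B_{z'}$, so

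$$
|q-z'|\ge\varepsilon-\eta/10-C\delta_k. \tag{6.7}
$$

There is a signed coordinate vector $e$ with $e\cdot(q-z)\ge|q-z|/2$. If $z'=z+\eta e$, then $\varepsilon\le|q-z|\le\varepsilon+\delta_k$ and $\eta\le2\varepsilon^2$ imply

$$
|q-z'|\le\varepsilon+\delta_k-\eta/3 .
$$

Comparison with (6.7) gives $\eta\le C\delta_k$. Thus $S\cap Q$ is the union of six sets, one for each $e$, each of which meets every line of direction $e$ in a set of diameter at most $C\delta_k$. This proves (6.6).

Now enlarge the sums over $\omega$ to sums over $\Pi$, and apply the Mecke formula to the single point $z$. If $\Pi\cup\{z\}$ satisfies $\mathcal G$, then so does $\Pi$. Cover $D$ by $C\varepsilon^{-6}$ cubes of side $\varepsilon^2$.

A string under consideration has at most $3k/a$ steps. Moving $z$ to a fixed point of its cube therefore changes $G(\mathbf s)$ by a factor of at most $(1+C\varepsilon^2/a)^{3k/a}\le e^k$, and leaves the span below $4k$. After this replacement, we integrate over $z$ using (6.6) and then sum over strings using (6.2). There are at most $Ck/a$ choices of index and type. The expected mass on $\mathcal G$ is therefore at most

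$$
C\,\frac ka\,\varepsilon^{-2}\varepsilon^{-6}\,\delta_k\varepsilon^4\,e^{(4\Lambda+1)k}\le\varepsilon^{-5}e^{Ck}\delta_k .
$$

By Markov's inequality, the conclusion fails on $\mathcal G$ with probability at most $\sum_{k\ge k_0}\varepsilon^{-7}e^{Ck}\delta_k^{1/2}$. Since $\vartheta$ is a positive power of $\varepsilon$, this tends to zero for large $k_0$. $\square$

*Proof of Theorem 5.2.* Consider a $t$-prefix $(s_0,\dots,s_J)$, and let $U=\{p\in B_{x_J}:w_p>0\}$. Let $k(i)$ be the integer part of the span of $(s_i,\dots,s_{J-1})$. Call an index $i\ge1$ *deep* if $k(i)\ge k_0$.

Let $i_0$ be the last index for which $(s_{i_0},\dots,s_J)$ has span at least $k_0+10$. The *tail* of the prefix is $(s_{i_0+1},\dots,s_J)$, or the whole prefix if there is no such index. We say that the prefix is *sound* if the following hold.

- (S1) Its tail is regular.
- (S2) For every $p\in U$ and every deep $i$, flight $i$ stays at distance at least $\varepsilon+\delta_{k(i)}$ from $\omega\setminus\{x_{i-1},x_i\}$, and $\kappa_i\ge\delta_{k(i)}$ if $s_i$ is elastic.

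When $i_0$ exists, the deep indices overlap the tail in several sites. Thus every block of $M$, and every flight but the last, is covered by (6.4) or (S2).

*Step 1. Unsound prefixes have $w^+$-mass $o(1)E(t)$.* We have $t-C\le L_{i_0}<t$. Splitting at $i_0$ by (5.4) and applying Lemma 6.1 therefore bounds the mass on which (S1) fails by $o(1)E(t)$. If $i_0$ does not exist, then $t\le C$, and the same bound follows from (6.3).

Suppose that (S2) fails at $i$, and put $k=k(i)$. Let $i'\ge1$ be the last index for which $(s_{i'},\dots,s_i)$ has span at least $k$, and make this site loose. If there is none, take $i'=0$ with its pin. Then $(s_{i'},\dots,s_{J-1})$ is $k$-singular, and $t-4k\le L_{i'}<t$.

When $i'\ge1$, the possible prefixes up to $i'$ have mass at most $e^{4Kk}E(t)$. Since $\mu$ gives mass $\pi\varepsilon^2$ to each nucleus, Lemma 6.3 bounds the mass of the singular continuations of any one of them by $\delta_k^{1/2}$. The last step contributes a constant factor. When $i'=0$, we use Lemma 6.3 directly, together with $E(t)\ge ce^{-4Kk}$. The total is at most

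$$
CE(t)\sum_{k\ge k_0}e^{4Kk}\delta_k^{1/2}=o(1)E(t).
$$

*Step 2. For a sound prefix, $U$ is either empty or all of $B_{x_J}$.* The Hessian $H$ is positive definite. By the implicit function theorem, $U$ is relatively open and the path depends continuously on $p\in U$. By (S1) and (S2), the numbers $\kappa_i$ and the clearances of the tested flights have positive lower bounds independent of $p\in U$. A limit of such paths is therefore another such path, so $U$ is closed. The claim follows by connectedness.

*Step 3. For a sound prefix, $w^+\le(1+o(1))w^-$.* We may assume that $U=B_{x_J}$. Compare the paths for two pins. At a deep elastic site with $k(i)=k$, Lemma 6.2(i) and (S2) give

$$
|\Delta q_i|\le\vartheta^k\delta_k^{-1/2}.
$$

Directions, normals and the $\kappa_i$ are $C\varepsilon^{-1}$-Lipschitz functions of the vertices. Differentiating the factors $(\kappa_i\kappa_{i'})^{-1/2}$ in $M$ costs at most $C\delta_{k+1}^{-2}$. Hence the blocks of $M$ and the numbers $\log\ell_i$ at depth $k$ change by at most $\varepsilon^{-C}\vartheta^{k/2}$, where $C$ is an absolute constant. There are at most $2/a$ sites at each depth.

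In the tail, the total change is $o(1)$ by (6.4). On increasing $k_0$ if necessary, the changes in the deep part also sum to $o(1)$. Finally, for positive semi-definite matrices,

$$
|\log\det(I+M)-\log\det(I+M')|\le\|M-M'\|_1, \tag{6.8}
$$

where $\|\cdot\|_1$ is the trace norm. This proves Step 3. Together with Step 1 and (6.3), it proves the theorem. $\square$

## 7. Proof of Theorem 3.1

We cut a long word into two long pieces joined by a bridge of bounded length. Theorem 5.2 decouples the pieces, and a law of large numbers allows us to apply (1.2) to the bridge.

Write $\lambda=\lambda_*$. Let $\tau(x,y)$ be the integral of $\sigma$ along $[x,y]$, and put

$$
\mathsf p(x,y)=\frac{e^{-\tau(x,y)}}{4\pi|x-y|^2}.
$$

Iteration of Duhamel's formula for (1.1) gives

$$
\int_0^\infty h(t)\langle f,\psi_t[g]\rangle dt=\sum_{n\ge1}\int f(y_0,\bar u_1)g(y_n,\bar u_n)\,h(\mathrm{span})\prod_{i=1}^n\mathsf p(y_{i-1},y_i)\prod_{i=1}^{n-1}\alpha(y_i)\,dy. \tag{7.1}
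$$

The function $\varphi_0=\int_V\varphi\,d\upsilon$ satisfies

$$
\varphi_0(x)=\int_D\mathsf p(x,y)e^{-\lambda|x-y|}\alpha(y)\varphi_0(y)\,dy. \tag{7.2}
$$

This kernel is bounded below, and its second iterate is at most $C/|x-y|$. Hence $c\le\varphi_0\le C$.

Fix a continuous $h\ge0$, not identically zero and supported in $[-1,1]$, and put $\hat h=\int h(t)e^{\lambda t}dt$. We use test functions $F=(f,f_0)$, equal to a continuous function $f(x,\upsilon)$ at external sites and to a constant $f_0$ at nuclear sites. Set $\langle F\rangle=\langle f+f_0\sigma,\varphi\rangle$, and define

$$
Z_{F,F'}(t)=\int_{\text{proper words}}F(s_0,\bar u_1)\,F'(s_n,-\bar u_n)\,h(|\mathbf s|-t)\,w(\mathbf s)\,d\mathbf s .
$$

Its kinetic counterpart is

$$
\bar Z_{F,F'}(t)=\int_0^\infty h(u-t)\big\langle f+f_0\sigma,\psi_u[\check f'+f_0'\sigma]\big\rangle\,du,\qquad\check f'(r,\upsilon)=f'(r,-\upsilon).
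$$

Let $\xi=(s_{J-2},s_{J-1},s_J)$ be the last three sites of a $t$-prefix. The indicator $\chi_J$ depends only on $\omega$, on $\xi$ and on the next centre $y$. We write it as $\chi_\xi(y)$.

Given two such triples $\xi,\xi'$ with last centres $x,x'$, insert sites with centres $y_1,\dots,y_n$ between $\xi$ and the reversal of $\xi'$. With $y_0=x$ and $y_{n+1}=x'$, define

$$
B(\xi,\xi';u)=\sum_{n\ge1}\int\chi_\xi(y_1)\chi_{\xi'}(y_n)\,h\Big(\sum_{i=1}^{n+1}|y_i-y_{i-1}|-u\Big)\prod_{i=1}^{n+1}\frac{\chi_i}{4\pi|y_i-y_{i-1}|^2}\,d\nu^{\otimes n}.
$$

The integral is over proper strings, and $\chi_i$ refers to the step from $y_{i-1}$ to $y_i$. Define $\bar B$ by dropping properness, replacing $\nu$ by $\alpha(y)dy$, and replacing each factor of the product by $\mathsf p(y_{i-1},y_i)$. The random factors $\chi_\xi$ and $\chi_{\xi'}$ are retained, since they do not average out. By Lemma 6.1(i), both $B$ and $\bar B$ are bounded for $u$ in compact subsets of $[12,\infty)$.

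**Lemma 7.1.** *For each fixed $T\ge12$, the following quantities tend to zero in probability:*

*(i) $\sup_{t\le T}|Z_{F,F'}(t)-\bar Z_{F,F'}(t)|$;*

*(ii) $\int\sup_{12\le u\le T}|B-\bar B|(\xi,\xi';u)\,d\nu^{\otimes6}$;*

*(iii) $\int\big|\int\chi_\xi(y)G(x,y)\,d\nu-\int\chi_\xi(y)G(x,y)\alpha(y)\,dy\big|\,d\nu^{\otimes3}$.*

*Proof.* We begin with (ii). By Lemma 6.1(ii) and uniform continuity of $h$, we may fix $n$ and $u$ and restrict to steps of length at least $1/R$. The integrands are then bounded.

Expand $\mathbb E\int(B-\bar B)^2d\nu^{\otimes6}$ using the Mecke formula. This involves the two triples and two independently chosen bridges. Terms with coinciding centres are $O(\varepsilon^2)$. For almost every choice of distinct centres, the following hold with probability tending to one, because $a^3/\varepsilon^2\to0$:

- all the added points belong to $\omega$;
- all points of $\Pi$ within distance $\varepsilon$ of the segments concerned belong to $\omega$;
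- no added point obstructs a segment that is not adjacent to it.

Each indicator is thus, asymptotically, the indicator that a tube of radius $\varepsilon$ contains no Poisson point. For a step from $y$ to $y'$, the expected number of points in the tube tends to $\tau(y,y')$ by (H1). Tubes belonging to different steps overlap in a set whose expected number of points tends to zero. Hence the indicators $\chi_i$ of the two bridges are asymptotically independent of each other, and jointly of the four factors $\chi_\xi,\chi_{\xi'}$.

We may therefore replace each $\chi_i$ by $e^{-\tau}$. Integration of the marks then turns the intensity $\sigma$ into $\alpha$. The expectations arising from $B^2$, $B\bar B$ and $\bar B^2$ consequently differ by a vanishing amount, by bounded convergence. This proves (ii). Part (iii) is the same calculation without the factors $\chi_i$.

For (i), Lemma 6.1 lets us restrict to regular words. Such a word has a path, by Brouwer's theorem applied to the map

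$$
q_i\longmapsto x_i+\varepsilon\frac{u_{i+1}-u_i}{|u_{i+1}-u_i|} \tag{7.3}
$$

on the product of the nuclei of its elastic sites. By (6.4), its weight is $(1+o(1))\prod_i\chi_i/(4\pi|x_i-x_{i-1}|^2)$. The same second moment calculation, together with (7.1), gives (i). $\square$

Define

$$
\Phi(\xi)=\int_D\chi_\xi(y)\,\mathsf p(x,y)e^{-\lambda|x-y|}\alpha(y)\varphi_0(y)\,dy,\qquad
A^F_t=\int_{t\text{-prefixes}}F(s_0,\bar u_1)\,w^+e^{-\lambda(L_J-t)}\Phi(\xi).
$$

We write $A_t$ when $F=(1,1)$. By (6.3), $|A^F_t|\le CE(t)$.

**Lemma 7.2.** *There are deterministic numbers $\eta_T$, tending to zero as $T\to\infty$, such that*

$$
\big|e^{-\lambda T}Z_{F,F'}(t+T+t')-\hat h\,A^F_tA^{F'}_{t'}\big|\le(\eta_T+o(1))\,E(t)E(t'), \tag{7.4}
$$

*uniformly in $t,t'\ge0$ and locally uniformly in $T\ge20$. Moreover,*

$$
Y(t+6)\le CA_t+o(1)E(t). \tag{7.5}
$$

*Proof.* The increments of $L$ are less than one. Hence each word contributing to (7.4) decomposes uniquely into a $t$-prefix $\mathbf l=(s_0,\dots,s_J)$, a non-empty middle string, and the reversal of a $t'$-prefix $\mathbf r=(s_n,\dots,s_{J'})$. The string $(s_{J-2},\dots,s_{J'+2})$ has span at most $C_T$. By (5.4) and Lemma 6.1 with two fixed ends, we may assume that it is regular, at a cost of $o(1)E(t)E(t')$. The same applies to the factorised weights below.

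Put

$$
\mathsf b=\prod_{i=J}^{J'+1}\chi_i\prod_{i=J+1}^{J'}\frac1{4\pi|x_i-x_{i-1}|^2}.
$$

We claim that

$$
(1-o(1))\,w^-(\mathbf l)\,\mathsf b\,w^-(\mathbf r)\le w(\mathbf s)\le(1+o(1))\,w^+(\mathbf l)\,\mathsf b\,w^+(\mathbf r). \tag{7.6}
$$

Indeed, suppose that $\mathbf s$ has a path. By (6.4) and (6.8), pinning the vertices $J,\dots,J'$ changes the determinant by a factor $1+o(1)$. Thus

$$
w(\mathbf s)=(1+o(1))\,w_{q_J}(\mathbf l)\,\mathsf b\,w_{q_{J'}}(\mathbf r).
$$

It remains to see that a path exists when $w^-(\mathbf l)w^-(\mathbf r)>0$. In that case both prefixes have paths for every last pin, and these depend continuously on the pin. The map (7.3), for the elastic sites among $J,\dots,J'$, is then continuous, and a fixed point gives a path of $\mathbf s$. This proves (7.6).

Let $L'$ be the value of $L$ for $\mathbf r$. Up to $o(1)$, the length $|\mathbf s|$ equals $L_J+L'$ plus the span from $J$ to $J'$. Integrate (7.6), using Theorem 5.2 and the boundedness of $B$. We obtain

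$$
Z_{F,F'}(t+T+t')=\iint FF'\,w^+(\mathbf l)\,w^+(\mathbf r)\,B(\xi,\xi';u)+o(1)E(t)E(t'),
$$

where $u=T-(L_J-t)-(L'-t')\in[T-8,T]$.

By (5.4), $w^+(\mathbf l)\le w^+(s_0,\dots,s_{J-3})\,G(s_{J-3},\xi)$, and the first factor has total mass at most $E(t)$. The same holds for $\mathbf r$. Lemmas 6.1(iii) and 7.1(ii) therefore allow us to replace $B$ by $\bar B$. So (7.4) follows once we show that

$$
e^{-\lambda u}\bar B(\xi,\xi';u)-\hat h\,\Phi(\xi)\Phi(\xi')\longrightarrow0\qquad(u\to\infty), \tag{7.7}
$$

uniformly in $x,x'$ and in the functions $0\le\chi_\xi,\chi_{\xi'}\le1$.

To see this, partition $[0,2]$ into short intervals $I$, and set

$$
f_I(y_2)=\alpha(y_2)\int\chi_\xi(y_1)\,\mathsf p(x,y_1)\alpha(y_1)\mathsf p(y_1,y_2)\,\mathbf 1_{\{|x-y_1|+|y_1-y_2|\in I\}}\,dy_1 .
$$

Define $f'_{I'}$ similarly from $\xi'$. Since $f_I(y)\le C/|x-y|$, these functions are uniformly bounded in $L_2$. Choose $c_I\in I$. By (7.1), $\bar B$ equals

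$$
\sum_{I,I'}\int h(v+c_I+c_{I'}-u)\,\langle f_I,\psi_v[f'_{I'}]\rangle\,dv,
$$

up to an error bounded by the same expression with $h$ replaced by its local oscillation. Apply (1.2), refine the partition, and use (7.2). This gives (7.7).

Finally, a prefix counted in $Y(t+6)$ extends a $t$-prefix by at least two sites, so its flight $J$ is required to be free. Discard those for which $(s_{J-2},\dots,s_{J+1})$ is irregular. Then (5.4), (6.4) and Lemma 6.1 give

$$
Y(t+6)\le C\int_{t\text{-prefixes}}w^+\Big(\int\chi_\xi(y)G(x,y)\,d\nu\Big)+o(1)E(t).
$$

By Lemmas 7.1(iii) and 6.1(iii), we may replace the inner measure by $\alpha(y)dy$. The inner integral is then at most $C\Phi(\xi)$, because $\varphi_0$ is bounded below. This proves (7.5). $\square$

We now complete the proof of Theorem 3.1.

*Step 1. Comparison of $E(t)$ with $A_t$.* Take $t=t'=0$ in (7.4), and use Lemma 7.1(i) and (1.2). Since $T$ is arbitrary, $A^F_0A^{F'}_0\to\langle F\rangle\langle F'\rangle$. Taking first $F=F'=(1,1)$ and then only $F'=(1,1)$, we find that

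$$
A^F_0=\langle F\rangle+o(1).
$$

In particular, $A_0$ is bounded away from zero.

Next, compare (7.4) for the two decompositions $(t+u)+T+0$ and $t+(T+u)+0$. Again $T$ is arbitrary, so

$$
A_{t+u}=e^{\lambda u}A_t+o(1)E(t),\qquad0\le u\le6. \tag{7.8}
$$

By definition, $E(t)\le e^{-K}E(t-1)+e^KY(t)$. Combining this with (7.5), (7.8) and (6.3), we find that, with probability tending to one,

$$
E(t)\le2e^{-K}E(t-1)+C_0A_t\qquad\text{for all }t\ge6 .
$$

By (7.8), we can fix $C_1\ge2C_0$ such that $E\le C_1A$ on $[0,6]$. If $E(t-1)\le C_1A_{t-1}$, then (7.8) gives $A_t\ge e^\lambda A_{t-1}/2$. By the choice of $K$, it follows that

$$
E(t)\le\big(4e^{-K-\lambda}C_1+C_0\big)A_t\le C_1A_t .
$$

By induction, $cA_t\le E(t)\le C_1A_t$ for all $t\ge0$. All our errors are therefore relative errors.

*Step 2. The exponent $\lambda_\varepsilon$.* Compare (7.4) for $t+T+t'$ and for $(t+t')+T+0$. This gives

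$$
A^F_{t+t'}A_0=A^F_tA_{t'}+o(1)\big(A_tA_{t'}+A_{t+t'}\big). \tag{7.9}
$$

Thus $\Psi(t)=\log(A_t/A_0)$ satisfies

$$
\sup_{t,t'}|\Psi(t+t')-\Psi(t)-\Psi(t')|=o(1).
$$

We apply Hyers' classical doubling argument. The limit $\lim_n2^{-n}\Psi(2^nt)$ exists, is additive, and differs from $\Psi(t)$ by at most this supremum. It is locally bounded, so it equals $\lambda_\varepsilon t$ for some $\lambda_\varepsilon$. On the exceptional event we set $\lambda_\varepsilon=\lambda$.

By (7.8), $\Psi(1)=\lambda+o(1)$, and hence $\lambda_\varepsilon\to\lambda$. Taking $t=0$ in (7.9), we conclude that, uniformly in time,

$$
A^F_t=(\langle F\rangle+o(1))e^{\lambda_\varepsilon t},\qquad Y(t)\le E(t)\le Ce^{\lambda_\varepsilon t}. \tag{7.10}
$$

Now use (7.4) with $t'=0$, together with (1.2), for times beyond $T$, and use Lemma 7.1(i) for times up to $T$. Letting $\varepsilon\to0$ and then $T\to\infty$ gives

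$$
\sup_{t\ge0}\big|e^{-\lambda_\varepsilon t}Z_{F,F'}(t)-e^{-\lambda t}\bar Z_{F,F'}(t)\big|=o(1). \tag{7.11}
$$

*Step 3. Improper words.* A word can fail to be proper only through a step shorter than $a$ at an external end. Improper words with a single step have total weight $O(a)$.

After a collision, the outgoing neutrons spend total time at most $Ca$ on their next flights within distance $a$ of that nucleus. By Lemma 5.1, the words with a short last step and length in an interval $I$ therefore have weight at most $Ca$ times the collision count in a unit neighbourhood of $I$. The same estimate covers the time that neutrons spend inside nuclei. It holds separately for histories whose first step is short and for those whose first step is not.

By (7.11), the words with length in $[t-1,t+1]$ that are short only at the last step thus have weight at most $Cae^{\lambda_\varepsilon t}$. By reversal, so do those that are short only at the first step. One more application of the estimate handles the words that are short at both ends.

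Hence (7.11) also holds for the true, time-smoothed neutron and collision counts. Replacing $\bar u_1,\bar u_n$ by $u_1,u_n$ is harmless, since they differ by $O(\gamma)$ on proper words.

*Step 4. Removal of the smoothing.* We may assume that $f,g\ge0$. Let $\mathcal C(I)$ be the expected number of collisions during $I$, starting from $f$. For fixed small $r>0$, Step 3 with $F'=(0,1)$ gives

$$
\mathcal C([t-2r,t+2r])\le(Cr+o(1))e^{\lambda_\varepsilon t}. \tag{7.12}
$$

Let $\varpi$ be the modulus of continuity of $g$, and let $0\le t\le t'\le t+r$. A neutron present at time $t'$ has either moved in a straight line since time $t$, or comes from a collision during $[t-r,t+r]$. Therefore

$$
\langle f,\psi^\varepsilon_{t'}[g]\rangle\le\langle f,\psi^\varepsilon_t[g+\varpi(r)]\rangle+C\,\mathcal C([t-r,t+r]).
$$

Averaging over $t$ bounds the value at $t'$ from above by smoothed quantities. For $t'\le r$, we take $t=0$ instead. Averaging over $t'$ gives the corresponding lower bound at $t$.

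The function $e^{-\lambda t}\langle f,\psi_t[g]\rangle$ is uniformly continuous, by strong continuity and (1.2). It follows that the supremum in (3.1) is at most $o(1)$ plus a deterministic quantity that vanishes as $r\to0$. This proves the theorem. $\square$

## 8. Proof of Theorem 4.2

Let $N_t$ be the number of neutrons at time $t$. By Theorem 3.1, with probability tending to one,

$$
ce^{\lambda_\varepsilon t}\le\mathbb E^\omega_f[N_t]\le Ce^{\lambda_\varepsilon t}\qquad\text{for all }t\ge0 .
$$

Part (i) follows from Markov's inequality.

For (ii), we first show that a neutron emitted isotropically from *any* nuclear pin $p$ satisfies

$$
\mathbb E^\omega_p[N_t]\le Ce^{\lambda_\varepsilon t}. \tag{8.1}
$$

Since flights last less than one unit of time, it suffices to bound the expected number of collisions during $[t,t+1]$. By Lemma 5.1, this amounts to bounding the weight of the words from $p$ to a nuclear site with length in such an interval. All these words are proper.

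Fix a small $r>0$, and suppose that the first step of length at least $r$ is step $i+1$. We use (5.4). The first $i$ steps have mass at most $(Cr)^i$ by (6.1), and step $i+1$ contributes at most $r^{-2}$. The rest of the word, read backwards, is a prefix with $t-i-2\le L\le t+2$. By (7.10), these prefixes have mass at most $Ce^{Ci}e^{\lambda_\varepsilon t}$. The sum over $i$ converges when $r$ is small.

Words with no step of length at least $r$ have at least $t$ steps. They contribute at most $C(Cr)^t$, which is bounded by $Ce^{\lambda_\varepsilon t}$ for small $r$. This proves (8.1).

Now let $\lambda_\varepsilon>0$. Classify the pairs of distinct neutrons at time $t$ by the fission at which their lines of descent separate. Given $\omega$ and this fission, the two descendant processes are independent. By (H3), (7.12) and (8.1),

$$
\mathbb E^\omega_f[N_t^2]\le Ce^{\lambda_\varepsilon t}+C\sum_{0\le j\le t}e^{\lambda_\varepsilon j}e^{2\lambda_\varepsilon(t-j)}\le\frac C{\lambda_\varepsilon}e^{2\lambda_\varepsilon t}.
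$$

The Cauchy–Schwarz inequality gives $\mathbb P^\omega_f(N_t>0)\ge c\lambda_\varepsilon$ for every $t$. Letting $t\to\infty$ proves (ii). $\square$

## Glossary of notation

| Notation | Description | Introduced |
|---|---|---|
| $\psi_t,\ \lambda_*,\ \varphi,\ \tilde\varphi$ | NTE semigroup and its leading eigentriple | §1 |
| $\varepsilon,\ a,\ \gamma$ | Nuclear radius, separation, and their ratio | §2, §5 |
| $\Pi,\ \omega$ | Poisson process and centres of the nuclei | §2 |
| $\psi^\varepsilon_t,\ \lambda_\varepsilon$ | Mechanical semigroup and its growth rate | §2, §3 |
| $\mu,\ \nu$ | Measures on end sites and on interior sites | §5 |
| $w,\ w^\pm$ | Weight of a word and extreme weights of a prefix | §5 |
| $G$ | Kernel dominating the weights | §5 |
| $Y(t),\ E(t)$ | Prefix mass near time $t$ and its discounted total | §5 |
| $\chi_i$ | Indicator that an approximate flight is free | §6 |
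| $\vartheta^k,\ \delta_k$ | Contraction and grazing margin at depth $k$ | §6 |
| $Z_{F,F'},\ A^F_t$ | Time-smoothed counts and amplitude of the leading mode | §7 |
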